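# A Nearly Optimal Lower Bound on the Strong Complexity of States Prepared by Random Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract**—We prove a lower bound on the strong complexity of the state prepared by a random brickwork circuit with $n$ qubits, depth $d$, and $L=(n-1)d$ gates. The strong complexity is the number of gates needed to distinguish one copy of the state from the maximally mixed state. For $n^4\le d\le 2^{\sqrt n/10}$, we show that with high probability every test with at most $cL/\log^4L$ gates has advantage at most $2^{-n/(100\log L)}$. The test may use arbitrary two-qubit gates, connectivity, and ancillas. Since $L+O(n)$ gates always suffice, the bound is tight up to a polylogarithmic factor. Earlier bounds, which rest on unitary designs, certify only about $d$ gates. Thus, up to logarithmic factors, the strong complexity grows at the extensive rate of $n$ gates per layer.

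## I. Introduction

We study how many gates are needed to tell the output state of a random quantum circuit from the maximally mixed state. This number is the *strong complexity* of Brandão, Chemissany, Hunter-Jones, Kueng, and Preskill [1]. Up to $O(n)$ gates, it is at most the cost of preparing the state. It can be much smaller, because a state that is hard to prepare may still have one biased qubit. The conjecture of Brown and Susskind [2] predicts that complexity grows linearly in time, at a rate proportional to the number $n$ of qubits. For a circuit of depth $d$ with $L\approx nd$ gates, one therefore expects a complexity of order $L$.

For exact circuit complexity, linear growth in $d$ was proved in [3]. For strong complexity, the known lower bounds come from unitary designs. Brandão, Harrow, and Horodecki [4] showed that random circuits fool all tests of polynomially smaller size, and the general connection with designs was developed in [1]. The spectral gap estimates of Chen *et al.* [5], improved by Baer and Haah [6], lead to bounds of the form $L/\mathrm{poly}(n)$. Even with a constant gap per layer, this route certifies only $d$ gates, up to logarithmic factors.

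Li [7] recently removed the polynomial loss for the ordinary circuit complexity of the *unitary*, obtaining $\Omega(L/\log L)$ at constant error. A lower bound on the cost of synthesizing the unitary does not, however, bound the cost of recognizing its output. To our knowledge, the growth rate of the strong complexity has remained undetermined by a factor of $n$.

In this paper, we close this gap up to logarithmic factors. We show that the strong complexity is $\Omega(L/\log^4L)$ for $n^4\le d\le2^{\sqrt n/10}$. The bound holds even if the test is only asked for a superpolynomially small advantage.

This result lies beyond the usual union bound over tests. The test that measures the first qubit has constant advantage with probability $e^{-O(d\log d)}$. Hence, no tail bound that is uniform over tests can compensate for the exponentially many tests of size close to $nd$.

Our method avoids this obstacle and may be useful elsewhere. We split the circuit into a typical part and very small random rotations, and we take the union bound over the rotations only. For a typical circuit, all low-order derivatives of the advantage with respect to the rotation angles are exponentially small on average. The advantage is therefore small on large balls, and an isoperimetric inequality gives the required tail bound. Only second moments of the circuit are needed. The final counting step follows [1], [4]. We extract a spectral gap from the quadratic Casimir operator, as Haah, Liu, and Tan do in [8]. The related fact that weak noise in a random circuit acts at a rate proportional to the number of gates was established in [9].

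Section II describes the circuit model. Section III states and discusses the lower bound. Its proof occupies Sections IV and V and three appendices.

*Notation:* We write $[a:b]\triangleq\{a,\dots,b\}$ and $N\triangleq2^n$. Logarithms are to base 2, and $c,c_1,C$ denote positive absolute constants. For matrices, $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ are the operator, Hilbert–Schmidt, and trace norms. For vectors, $\|\cdot\|$ is the Euclidean norm. Calligraphic letters denote linear maps on matrices. Unless stated otherwise, their norms and adjoints refer to $\langle X,Y\rangle\triangleq\operatorname{tr}(X^\dagger Y)$. The Pauli $Z$ operator on qubit $a$ is $Z_a$, and $F$ is the swap operator on $\mathbb C^N\otimes\mathbb C^N$. We use the standard multi-index notation $|\alpha|$, $\alpha!$, $x^\alpha$, and $\partial^\alpha$.

## II. Circuit Model

We consider an even number $n$ of qubits on a line. A *layer* consists of independent Haar-random two-qubit gates on the pairs $(1,2),(3,4),\dots$, followed by such gates on the pairs $(2,3),(4,5),\dots$. Let $U$ be a product of $d$ independent layers. It has $L\triangleq(n-1)d$ gates, and its output state is $\psi\triangleq U|0^n\rangle$.

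The *moment operator* of a random unitary $V$ is the map
$$Y\mapsto\mathbb E\big[(V\otimes V)Y(V\otimes V)^\dagger\big].$$
For the Haar measure on $\mathrm U(N)$, it is the orthogonal projection $\mathcal P$ onto $\operatorname{span}\{I,F\}$. In particular,
$$\mathcal P(Y)=\frac{\operatorname{tr}(FY)}{N^2-1}\Big(F-\frac IN\Big)\qquad\text{if }\operatorname{tr}Y=0. \tag{1}$$
Every moment operator $\mathcal T$ satisfies $\mathcal T\mathcal P=\mathcal P\mathcal T=\mathcal P$. We use two properties of a layer.

* **(P1)** Its distribution is invariant under left multiplication by $e^{\mathrm ixZ_a}$, for all $a$ and all real $x$.
* **(P2)** Its moment operator $\mathcal T_1$ satisfies $\|\mathcal T_1-\mathcal P\|\le1-\kappa$, with an absolute constant $\kappa>0$.

Property (P1) holds because the rotation can be absorbed into the last gate acting on qubit $a$. Property (P2) is the second-moment case of the gap estimate for parallel circuits in [4].

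A *test of size $s$* applies $s$ arbitrary two-qubit gates to the input and to any number of ancillas in the state $|0\rangle$, and then measures one qubit. It accepts a state $\rho$ with probability $\operatorname{tr}(M\rho)$ for some $0\le M\le I$. Its *advantage* on $\psi$ is $|\Delta_M(\psi)|$, where
$$\Delta_M(\psi)\triangleq\langle\psi|M|\psi\rangle-\frac{\operatorname{tr}M}{N}.$$
Following [1], the *strong complexity* $C_\eta(\psi)$ is the smallest size of a test with advantage at least $\eta$.

## III. A Lower Bound on the Strong Complexity

From now on, $n$ exceeds a sufficiently large absolute constant, and
$$n^4\le d\le2^{\sqrt n/10},\qquad \varepsilon\triangleq2^{-n/(100\log L)}. \tag{2}$$
Our main result follows by applying the next proposition to a discretization of the set of small tests.

**Proposition 1.** There is a constant $c_1>0$ with the following property. Let $\mathfrak M$ be a fixed set of at most $\exp(c_1L/\log^3L)$ Hermitian matrices of norm at most 1. Then, with probability at least $1-\varepsilon$,
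$$\max_{M\in\mathfrak M}|\Delta_M(\psi)|\le\varepsilon/2 .$$

*Proof:* See Section IV. ∎

**Theorem 1.** There is a constant $c>0$ such that, with probability at least $1-\varepsilon$, every test of size at most $cL/\log^4L$ has advantage at most $\varepsilon$ on $\psi$. On this event,
$$\frac{cL}{\log^4L}\le C_\eta(\psi)\le L+O(n)\qquad\text{for all }\ \varepsilon<\eta\le1-2^{-n}. \tag{3}$$

*Proof:* For the upper bound, apply $U^\dagger$ and check with $O(n)$ gates that all qubits are zero.

For the lower bound, let $s\triangleq\lfloor cL/\log^4L\rfloor$. Smaller tests can be padded with identity gates. A test of size $s$ involves at most $2s+1$ ancillas, so there are at most $(n+2s+1)^{2s+1}$ ways to place its gates and its measurement. Fix one placement and a state $\psi$, and let $\Delta^*$ be the largest advantage over all choices of the gates.

Replace one gate $g$ by $e^{\mathrm iuH}g$, with $H$ Hermitian. As a function of $u\in\mathbb R$, the quantity $\Delta_M(\psi)$ is an exponential sum with frequencies in $[-2\|H\|,2\|H\|]$, and it is bounded by $\Delta^*$. By Bernstein's inequality [10, Ch. 11], its derivative is bounded by $2\|H\|\Delta^*$.

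There is a set of at most $(Cs)^{16}$ gates such that each element of $\mathrm U(4)$ equals $e^{\mathrm iH}g$ with $g$ in the set and $\|H\|\le1/(4s)$. Rounding one gate to this set changes $\Delta_M(\psi)$ by at most $\Delta^*/(2s)$. Hence, some test with all gates in the set has advantage at least $\Delta^*/2$.

Let $\mathfrak M$ consist of all such tests, over all placements. This set does not depend on $\psi$, and it has $e^{O(s\log L)}$ elements. For small enough $c$, Proposition 1 applies and gives $\Delta^*\le\varepsilon$ for every placement. ∎

*Remark 1:* For each fixed $k\ge5$, a random circuit with $O(n^k\log^4n)$ gates prepares a state that fools all tests of size $n^k$. The exponent $k$ cannot be lowered.

*Remark 2:* Theorem 1 also bounds the cost of preparing $\psi$. Suppose that $s$ gates, with ancillas that may be discarded, prepare a mixed state $\omega$. A swap test against $\omega$ has size $s+O(n)$ and advantage $\frac12|\langle\psi|\omega|\psi\rangle-1/N|$. Thus, even fidelity $3\varepsilon$ requires $s=\Omega(L/\log^4L)$.

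*Remark 3:* The failure probability in Proposition 1 cannot be made smaller than $e^{-Cd\log d}$, even for a single test. With at least this probability, all $d$ gates acting on the first qubit are within $1/(100d)$ of the identity. Measuring that qubit then has advantage above $0.4$.

*Remark 4:* Some lower limit on $d$ is necessary for (3), since undoing the light cone of one input qubit gives advantage $1/2$ with $O(d^2)$ gates. We have not optimized the limit $n^4$. Beyond the upper limit in (2), we have $n=O(\log^2L)$. There, the known bounds $L/\mathrm{poly}(n)$ already have the form $L/\mathrm{polylog}(L)$.

*Remark 5:* The proof of the lower bound uses only (P1) and (P2). It therefore applies to every distribution of layers with these two properties, with $L=(n-1)d$ and constants depending on $\kappa$.

*Remark 6:* We do not remove the factor $\log^4L$. We also do not treat the strong complexity of the unitary $U$ as defined in [1], for which the test may choose the input state.

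## IV. Proof of Proposition 1

We first group the layers. Let $\lambda\triangleq L^{-4}/3$, and let $r\ge2$ be the smallest integer with $(1-\kappa)^r\le\lambda$, so that $r=O(\log L)$. A *round* consists of $r$ layers. By (P2), its moment operator $\mathcal T$ satisfies
$$\|\mathcal T-\mathcal P\|\le\lambda . \tag{4}$$
A *block* consists of $K\triangleq n(2^{18}n+1)$ rounds. Set
$$B\triangleq\Big\lfloor\frac{d/r-n}{K}\Big\rfloor,\qquad m\triangleq BK,\qquad \ell\triangleq nm .$$
We write $U=V_m\cdots V_1V_0$. Here, $V_1,\dots,V_m$ are rounds that form $B$ blocks, and $V_0$ contains the remaining layers, of which there are at least $nr$. Let $\mathbf V\triangleq(V_0,\dots,V_m)$ and $\varphi\triangleq V_0|0^n\rangle$.

We also use the parameters
$$J\triangleq\Big\lfloor\frac{n}{8\log L}\Big\rfloor,\qquad\sigma^2\triangleq\frac{48}{m},\qquad\theta^2\triangleq\frac{J}{10^5\,n},\qquad R^2\triangleq\frac{\theta^2J}{400}. \tag{5}$$
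By (2), we have $\log L\le\sqrt n/9$ and $m=\Omega(d/\log L)$. It follows that $B=\Omega(n^2/\log n)$ and $n^2\sigma^2/\theta^2=O(n^2\log^2L/d)=o(1)$. Hence, for large $n$,
$$J\ge\max\Big\{\frac{n}{10\log L},\,10\log L\Big\},\quad L^J\le N^{1/8},\quad \ell<L,\quad B\ge10^4n,\quad16n\sigma\le\theta\le1 . \tag{6}$$

Next, we insert small rotations after each round. For $x=(x_{t,a})$ in the cube $Q\triangleq[-\sigma,\sigma]^\ell$, with $t\in[1:m]$ and $a\in[1:n]$, define
$$\Lambda_t(x)\triangleq\prod_{a=1}^ne^{\mathrm ix_{t,a}Z_a},\qquad W_t(x)\triangleq\Lambda_t(x)V_t\cdots\Lambda_1(x)V_1,$$
and
$$f_M(x)\triangleq\Delta_M\big(W_m(x)\varphi\big).$$
Let $x$ be uniform on $Q$ and independent of $\mathbf V$. By (P1), the state $W_m(x)\varphi$ has the same distribution as $\psi$.

Suppose that there is a set $G$ with $\Pr\{\mathbf V\notin G\}\le\varepsilon/2$ such that
$$\Pr_x\big\{|f_M(x)|>\varepsilon/2\big\}\le\exp\big(-2c_1L/\log^3L\big) \tag{7}$$
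for every $\mathbf V\in G$ and every Hermitian $M$ with $\|M\|\le1$. Conditioning on $\mathbf V$ and taking a union bound over $\mathfrak M$ then gives
$$\Pr\Big\{\max_{M\in\mathfrak M}|\Delta_M(\psi)|>\varepsilon/2\Big\}\le\frac\varepsilon2+\exp\big(-c_1L/\log^3L\big)\le\varepsilon .$$
This is the assertion of Proposition 1. The next section constructs $G$ and proves (7).

## V. Proof that the Tail Bound (7) Holds

We number the pairs $(t,a)$ by $p\in[1:\ell]$ in lexicographic order. For $y\in Q$ and $p=(t,a)$, let
$$P_p\triangleq W_t(y)^\dagger Z_aW_t(y).$$
These matrices are Hermitian and unitary. Induction over the rounds shows that
$$W_m(y+h)=W_m(y)\,e^{\mathrm ih_\ell P_\ell}\cdots e^{\mathrm ih_1P_1}. \tag{8}$$
For multi-indices $\alpha$ and $\beta$, put
$$P^\alpha\triangleq P_\ell^{\alpha_\ell}\cdots P_1^{\alpha_1},\qquad g_{\alpha\beta}(y)\triangleq\langle P^\beta\varphi,P^\alpha\varphi\rangle .$$
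Let $k(\gamma)$ be the number of rounds in which the multi-index $\gamma$ has at least one odd entry. We measure the size of the overlaps $g_{\alpha\beta}$ by
$$\Gamma(y)\triangleq\sum_{|\alpha|,|\beta|\le J}\frac{(8\sigma\theta)^{|\alpha+\beta|}\,L^{k(\alpha+\beta)}}{\alpha!\,\beta!}\,|g_{\alpha\beta}(y)|^2 . \tag{9}$$
Finally, let $\mathcal B_b$ be the moment operator of the $b$th block, including its rotations, where $\mathbf V$ is fixed and only the angles are random.

**Definition 1.** The set $G$ consists of all $\mathbf V$ such that

1. $\|\mathcal B_b-\mathcal P\|\le e^{-4n/B}$ for all $b\in[1:B]$;
2. $\mathbb E_y[\Gamma(y)]\le2^{J/4}$, with $y$ uniform on $Q$.

Neither condition involves a test. Our first lemma shows that both are typical.

**Lemma 1.** We have $\Pr\{\mathbf V\notin G\}\le2^{-n}+9\cdot2^{-J/8}\le\varepsilon/2$.

*Proof:* See Appendix A. ∎

The first condition makes the low-order derivatives of $f_M$ small on average, for every $M$.

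**Lemma 2.** Let $\mathbf V\in G$, let $M$ be Hermitian with $\|M\|\le1$, and let $|\alpha|\le J$. Then
$$\mathbb E_y\big[|\partial^\alpha f_M(y)|^2\big]\le(J+2)\,8^{J+1}/N .$$

*Proof:* See Appendix B. ∎

The second condition lets us control the Taylor remainder in all directions at once.

**Lemma 3.** Let $M$ be Hermitian with $\|M\|\le1$. Suppose that $y,y+h\in Q$, $\|h\|\le R$, and $\Gamma(y)\le4\cdot2^{J/4}$. Then
$$\Big|f_M(y+h)-\sum_{|\alpha|\le J}\partial^\alpha f_M(y)\frac{h^\alpha}{\alpha!}\Big|\le4L\,2^{-3J/4}.$$

*Proof:* See Appendix C. ∎

Now fix $\mathbf V\in G$ and $M$, and consider the closed set
$$A\triangleq\Big\{y\in Q:\ \sum_{|\alpha|\le J}|\partial^\alpha f_M(y)|\le N^{-1/4},\ \ \Gamma(y)\le4\cdot2^{J/4}\Big\}.$$
The sum has at most $(\ell+1)^J\le N^{1/8}$ terms, and $(J+2)8^{J+1}=N^{o(1)}$. By Lemma 2, its expectation is at most $N^{-3/8+o(1)}\le N^{-1/4}/4$. Markov's inequality shows that each of the two conditions defining $A$ fails with probability at most $1/4$. Hence, $\Pr\{y\in A\}\ge1/2$.

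Let $x\in Q$ be within distance $R$ of $A$, say $x=y+h$ with $y\in A$. Since $|h_p|\le2\sigma\le1$, Lemma 3 and (6) give
$$|f_M(x)|\le N^{-1/4}+4L\,2^{-3J/4}\le2^{-J/2}\le\varepsilon/2 . \tag{10}$$

It remains to bound the probability that $x$ is far from $A$. By the Gaussian isoperimetric inequality [11], the $u$-neighborhood of a set of standard Gaussian measure at least $1/2$ has measure at least $1-e^{-u^2/2}$. The uniform measure on $Q$ is the image of the standard Gaussian measure under the coordinatewise map $z\mapsto\sigma\operatorname{erf}(z/\sqrt2)$, which is $\sigma$-Lipschitz. Therefore,
$$\Pr_x\{\operatorname{dist}(x,A)>R\}\le\exp\Big(-\frac{R^2}{2\sigma^2}\Big). \tag{11}$$
By (5) and (6),
$$\frac{R^2}{2\sigma^2}=\Omega\Big(\frac{J^2m}{n}\Big)=\Omega\Big(\frac{nm}{\log^2L}\Big)=\Omega\Big(\frac{L}{\log^3L}\Big).$$
Together with (10) and (11), this proves (7) for a suitable $c_1>0$. ∎

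## Appendix A: Proof of Lemma 1

### The first condition

Fix a block, and relabel its rounds as $V_1,\dots,V_K$. For an $N\times N$ matrix $P$, define
$$\mathcal D(P)Y\triangleq[P\otimes I+I\otimes P,\,Y].$$
If $P$ is Hermitian and unitary, then $\mathcal D(P)$ is self-adjoint, has norm at most 4, and vanishes on the range of $\mathcal P$. Put
$$\tilde Z_{t,a}\triangleq(V_t\cdots V_1)^\dagger Z_a(V_t\cdots V_1),\qquad\mathcal A_t\triangleq\frac1n\sum_{a=1}^n\mathcal D(\tilde Z_{t,a})^2,\qquad\mathcal A\triangleq\frac1K\sum_{t=1}^K\mathcal A_t .$$
Then $0\le\mathcal A_t\le16$. We first show that, with high probability,
$$\mathcal A\ge1\quad\text{on }\ker\mathcal P . \tag{12}$$

Let $\bar{\mathcal A}$ be the mean of $\mathcal D(V^\dagger Z_aV)^2$ for Haar-random $V\in\mathrm U(N)$. By (1), $\mathcal P(Z_a\otimes Z_a)=(NF-I)/(N^2-1)$. We also have $\mathcal D(I)=0$ and $F=\sum_{i,j}E_{ij}\otimes E_{ji}$, with the matrix units $E_{ij}$. Hence,
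$$\bar{\mathcal A}=\frac{N}{N^2-1}\sum_{i,j}\mathcal D(E_{ij})\mathcal D(E_{ji}).$$
The sum is the quadratic Casimir operator of the representation $Y\mapsto(V\otimes V)Y(V\otimes V)^\dagger$. On an irreducible component with highest weight $\mu_1\ge\dots\ge\mu_N$, it acts as the scalar $\sum_i\mu_i^2+\sum_{i<j}(\mu_i-\mu_j)$; see [12].

In our representation, $\sum_i\mu_i=0$. A nontrivial component thus has $\mu_1\ge1$ and $\mu_N\le-1$, and the scalar is at least $2+(N-1)(\mu_1-\mu_N)\ge2N$. Consequently, $\bar{\mathcal A}\ge2$ on $\ker\mathcal P$, and $\bar{\mathcal A}$ commutes with the representation.

To compare $\mathcal A_t$ with $\bar{\mathcal A}$, identify the matrices $Y$ with vectors in $(\mathbb C^N)^{\otimes4}$. Then $\mathcal D(P)$ is the sum of $P$, $P$, $-P^{\mathsf T}$, and $-P^{\mathsf T}$, acting on the four factors. If $P^2=I$, its square is 4 plus twelve cross terms. Up to a sign and transposition of factors, each cross term is $P\otimes P$ acting on two factors. These transpositions preserve the Hilbert–Schmidt norm, and $\|Z_a\otimes Z_a\|_2=N$. Applying (4) to the last $n$ rounds, we obtain for $t>n$
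$$\big\|\mathbb E[\mathcal A_t\mid V_1,\dots,V_{t-n}]-\bar{\mathcal A}\big\|\le12\lambda^nN\le1/4 . \tag{13}$$

We now use the matrix Azuma inequality [13, Thm. 7.1]. For $q$ self-adjoint martingale differences of dimension $D$ and norm at most $a$, it states that the largest eigenvalue of their sum exceeds $u$ with probability at most $De^{-u^2/(8qa^2)}$.

Split $[n+1:K]$ into its $n$ residue classes modulo $n$, each of size $q=2^{18}n$. Within a class, the operators $\mathbb E[\mathcal A_t\mid V_1,\dots,V_{t-n}]-\mathcal A_t$ are martingale differences of norm at most 16. Their average is at most $1/4$, except with probability $N^4e^{-8n}$. A union bound over all classes and blocks leaves a failure probability below $2^{-n}$. Outside this event, (13) yields
$$\mathcal A\ge\frac{q}{q+1}\Big(2-\frac14-\frac14\Big)\ge1\quad\text{on }\ker\mathcal P$$
in every block. This proves (12).

Averaging over one angle gives $\mathbb E[e^{\mathrm iy\mathcal D(Z_a)}]=\operatorname{sinc}(\sigma\mathcal D(Z_a))$, where $\operatorname{sinc}z\triangleq(\sin z)/z$. Thus, $\mathcal B_b$ is the ordered product of the $nK$ operators $\operatorname{sinc}(\sigma\mathcal D(\tilde Z_{t,a}))$, followed by conjugation with $(V_K\cdots V_1)^{\otimes2}$.

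Let $w\triangleq\sigma^2nK=48n/B$, which is at most $1/144$ by (6). Each factor is within $3\sigma^2$ of the identity and within $3\sigma^4$ of $1-\sigma^2\mathcal D(\tilde Z_{t,a})^2/6$. Expanding the product shows that it is within $(3w)^2+3w^2$ of $1-w\mathcal A/6$. By (12),
$$\|\mathcal B_b-\mathcal P\|\le1-\frac w6+12w^2\le1-\frac{w}{12}\le e^{-4n/B}.$$
Hence, the first condition fails with probability at most $2^{-n}$.

### The second condition

We need an estimate for the overlaps and an elementary summation bound.

**Lemma 4.** For fixed $y\in Q$ and $|\alpha|,|\beta|\le J$, we have $\mathbb E_{\mathbf V}[|g_{\alpha\beta}(y)|^2]\le3L^{-2k(\alpha+\beta)}$.

*Proof:* By (P1), we may take $y=0$. Let $S_t\triangleq\prod_aZ_a^{\alpha_{t,a}}$ and $S_t'\triangleq\prod_aZ_a^{\beta_{t,a}}$. Define
$$X_0\triangleq|\varphi\rangle\langle\varphi|,\qquad X_t\triangleq S_tV_tX_{t-1}V_t^\dagger S_t',$$
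so that $g_{\alpha\beta}=\operatorname{tr}X_m$. The matrices $Y_t\triangleq\mathbb E[X_t\otimes X_t^\dagger]$ satisfy $Y_t=\mathcal J_t\mathcal TY_{t-1}$, with the unitary maps
$$\mathcal J_tY\triangleq(S_t\otimes S_t')\,Y\,(S_t'\otimes S_t).$$
The maps $\mathcal J_t$, $\mathcal T$, and their adjoints fix $F$. They therefore preserve its orthogonal complement $F^\perp$.

On $F^\perp$, the map $\mathcal P$ projects onto the line spanned by $E\triangleq I-F/N$, and $\|E\|_2^2=N^2-1$. If $S_t\ne S_t'$, then $S_tS_t'$ is traceless, and so $\langle E,\mathcal J_tE\rangle=\operatorname{tr}(\mathcal J_tE)=-1$. In this case, (4) gives
$$\|\mathcal T\mathcal J_t\mathcal T|_{F^\perp}\|\le\frac1{N^2-1}+2\lambda\le3\lambda=L^{-4}. \tag{14}$$

Let $Y_0^\perp$ be the projection of $Y_0$ onto $F^\perp$. Since $\langle F,Y_m\rangle=\langle F,Y_0\rangle=1$ and $\mathcal T^*E=E$,
$$\mathbb E[|g_{\alpha\beta}|^2]=\langle I,Y_m\rangle=\frac1N+\big\langle E,\ \mathcal T\mathcal J_m\mathcal T\cdots\mathcal T\mathcal J_1\mathcal T\,Y_0^\perp\big\rangle .$$
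Because $V_0$ contains at least $n$ rounds, $Y_0$ is within $\lambda^n$ of $(I+F)/(N(N+1))$ in Hilbert–Schmidt norm. Hence, $\|Y_0^\perp\|_2\le2/N$.

There are $k=k(\alpha+\beta)$ rounds with $S_t\neq S_t'$. We can choose at least $k/2$ of them that are pairwise nonadjacent, and apply (14) to each. All other factors are contractions. Thus, $\mathbb E[|g_{\alpha\beta}|^2]\le1/N+2L^{-2k}$. Finally, $k\le2J$ and (6) imply $1/N\le L^{-2k}$. ∎

**Lemma 5.** For $v\in[0,1/(2n)]^\ell$,
$$\Phi(v)\triangleq\sum_{\alpha,\beta}\frac{v^{\alpha+\beta}\,L^{-k(\alpha+\beta)}}{\alpha!\,\beta!}\le e^{1+2\|v\|^2}.$$

*Proof:* By the binomial theorem, $\Phi(v)=\sum_\gamma(2v)^\gamma L^{-k(\gamma)}/\gamma!$. This sum factors over the rounds. In round $t$, the terms with only even entries contribute
$$\prod_a\cosh(2v_{t,a})\le\exp\Big(2\sum_av_{t,a}^2\Big).$$
The other terms contribute at most $L^{-1}\exp(2\sum_av_{t,a})\le e/L$. Hence, $\Phi(v)\le e^{2\|v\|^2}(1+e/L)^m$, and the claim follows from $em\le L$. ∎

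Insert Lemma 4 into (9), and apply Lemma 5 to the vector whose entries all equal $8\sigma\theta$. This is allowed by (6). We obtain
$$\mathbb E_{\mathbf V}\mathbb E_y[\Gamma(y)]\le3e\cdot\exp(128\sigma^2\theta^2\ell)=3e\cdot\exp(0.06144\,J)\le9\cdot2^{J/8}.$$
By Markov's inequality, the second condition fails with probability at most $9\cdot2^{-J/8}$. The last inequality in Lemma 1 follows from $J\ge n/(10\log L)$. ∎

## Appendix B: Proof of Lemma 2

Let $X\triangleq|\varphi\rangle\langle\varphi|-I/N$. Then $\operatorname{tr}X=0$, $\|X\|_2\le1$, $\|X\|_1\le2$, and
$$f_M(y)=\operatorname{tr}\big(MW_m(y)XW_m(y)^\dagger\big).$$
Differentiating with respect to $y_{t,a}$ inserts the map $\mathrm i[Z_a,\cdot\,]$ after round $t$. Therefore,
$$\partial^\alpha f_M(y)=\operatorname{tr}(M\,\mathcal L_B\cdots\mathcal L_1X),$$
where $\mathcal L_b$ is a composition of unitary conjugations and such commutators. It depends only on the angles in block $b$. The derivative is real, and angles in different blocks are independent. Hence,
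$$\mathbb E_y\big[|\partial^\alpha f_M(y)|^2\big]=\big\langle M\otimes M,\ \mathcal S_q\mathcal H_q\mathcal S_{q-1}\cdots\mathcal H_1\mathcal S_0\,(X\otimes X)\big\rangle . \tag{15}$$
Here, $\mathcal H_1,\dots,\mathcal H_q$ are the maps $\mathbb E_y[\mathcal L_b\otimes\mathcal L_b]$ of the $q\le J$ blocks that contain a commutator. Each $\mathcal S_u$ is the product, possibly empty, of the maps $\mathcal B_b$ of a run of consecutive blocks without one.

If the block of $\mathcal H_u$ contains $a_u$ commutators, then $\mathcal H_u$ increases both the Hilbert–Schmidt norm and the trace norm by a factor of at most $4^{a_u}$. Each $\mathcal S_u-\mathcal P$ increases the trace norm by a factor of at most 2. All these maps send traceless matrices to traceless matrices.

We write $\mathcal S_u=\mathcal P+(\mathcal S_u-\mathcal P)$ and sort the terms by the earliest occurrence of $\mathcal P$. The product in (15) becomes
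$$(\mathcal S_q-\mathcal P)\mathcal H_q\cdots\mathcal H_1(\mathcal S_0-\mathcal P)+\sum_{u=0}^q\big[\mathcal S_q\mathcal H_q\cdots\mathcal S_{u+1}\mathcal H_{u+1}\big]\,\mathcal P\,\big[\mathcal H_u(\mathcal S_{u-1}-\mathcal P)\cdots\mathcal H_1(\mathcal S_0-\mathcal P)\big], \tag{16}$$
where an empty bracket is the identity.

At least $B-J\ge B/2$ blocks contain no commutator. By the first condition in Definition 1, the first term in (16) has norm at most $4^Je^{-2n}\le4^JN^{-2}$. Since $\|M\otimes M\|_2\le N$, it contributes at most $4^J/N$ to (15).

Now consider the term with index $u$, and let $a\triangleq a_1+\dots+a_u$. The right bracket maps $X\otimes X$ to a traceless matrix $Y$ with $\|Y\|_1\le4\cdot2^J4^a$. By (1),
$$\mathcal P(Y)=\xi\Big(F-\frac IN\Big),\qquad|\xi|\le\frac{4\cdot2^J4^a}{N^2-1}.$$
The adjoint of the left bracket maps $M\otimes M$ to an average of matrices $O\otimes O$, where $O$ is Hermitian and $\|O\|\le2^{J-a}$. For each such $O$,
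$$0\le\Big\langle O\otimes O,\ F-\frac IN\Big\rangle=\operatorname{tr}(O^2)-\frac{(\operatorname{tr}O)^2}{N}\le4^{J-a}N .$$
Thus, this term contributes at most $4\cdot8^JN/(N^2-1)\le8^{J+1}/N$ in absolute value. Adding the at most $J+2$ contributions proves the lemma. ∎

## Appendix C: Proof of Lemma 3

Define $u\in\mathbb R^\ell$ by $u_p\triangleq4|h_p|$, so that $u_p\le8\sigma$ and $\|u\|\le4R$. Let
$$\Xi\triangleq\sum_{|\alpha|,|\beta|\le J}\frac{u^{\alpha+\beta}}{\alpha!\,\beta!}\,|g_{\alpha\beta}(y)| .$$
For every multi-index $\gamma$, we have $(u^\gamma)^2\le(8\sigma\theta)^{|\gamma|}(u/\theta)^\gamma$. The Cauchy–Schwarz inequality and (9) therefore give
$$\Xi^2\le\Gamma(y)\,\Phi(u/\theta).$$
By (6), Lemma 5 applies to $u/\theta$. By (5), $2\|u\|^2/\theta^2\le0.08J$. Hence, $\Xi^2\le4\cdot2^{J/4}\cdot e\cdot2^{J/8}$, and in particular
$$\Xi\le4\cdot2^{J/4}. \tag{17}$$

We now truncate the expansion of (8) one rotation at a time. For $p\in[0:\ell]$ and real $z$, let
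$$\varphi_p(z)\triangleq e^{\mathrm izh_pP_p}\cdots e^{\mathrm izh_1P_1}\varphi,\qquad\rho_p(z)\triangleq|\varphi_p(z)\rangle\langle\varphi_p(z)| .$$
Denote the coefficients of $z^a$ in these functions by $\varphi_p^{(a)}$ and $\rho_p^{(a)}$. The vector $\varphi_p^{(a)}$ is the sum of $(\mathrm ih)^\alpha P^\alpha\varphi/\alpha!$ over all $\alpha$ supported in $[1:p]$ with $|\alpha|=a$. Expanding its squared norm shows that $16^a\|\varphi_p^{(a)}\|^2\le\Xi$ for $a\le J$. Consequently,
$$\|\rho_p^{(a)}\|_1\le\sum_{b=0}^a\|\varphi_p^{(b)}\|\,\|\varphi_p^{(a-b)}\|\le(a+1)4^{-a}\,\Xi\le2^{-a}\,\Xi,\qquad a\le J . \tag{18}$$

Let $\tau_p\triangleq\sum_{a=0}^J\rho_p^{(a)}$ and $\mathcal K_p\triangleq\mathrm ih_p[P_p,\cdot\,]$. Since $\rho_p(z)=e^{z\mathcal K_p}\rho_{p-1}(z)$,
$$e^{\mathcal K_p}\tau_{p-1}-\tau_p=\sum_{a=0}^J\Big(e^{\mathcal K_p}-\sum_{b=0}^{J-a}\frac{\mathcal K_p^b}{b!}\Big)\rho_{p-1}^{(a)} .$$
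With respect to the trace norm, $e^{z\mathcal K_p}$ is an isometry for real $z$, and $\mathcal K_p$ has norm at most $2|h_p|\le4\sigma\le1/2$. Taylor's formula with integral remainder and (18) yield
$$\|e^{\mathcal K_p}\tau_{p-1}-\tau_p\|_1\le\sum_{a=0}^J\frac{2^{-(J+1-a)}}{(J+1-a)!}\,2^{-a}\,\Xi\le2^{-J}\,\Xi .$$
We have $\tau_0=\rho_0(1)$, and the isometries $e^{\mathcal K_p}$ do not amplify earlier errors. Summing over $p$ and using (17), we obtain
$$\|\rho_\ell(1)-\tau_\ell\|_1\le\ell\,2^{-J}\,\Xi\le4L\,2^{-3J/4}. \tag{19}$$

Finally, let $\tilde M\triangleq W_m(y)^\dagger MW_m(y)$. By (8),
$$f_M(y+zh)=\operatorname{tr}\big(\tilde M\rho_\ell(z)\big)-\frac{\operatorname{tr}M}{N}.$$
The difference in Lemma 3 therefore equals $\operatorname{tr}\big(\tilde M(\rho_\ell(1)-\tau_\ell)\big)$. Since $\|\tilde M\|\le1$, the lemma follows from (19). ∎
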